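# How many homomorphism counts identify a finite structure?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ten Cate, Kolaitis and Kristjánsson exhibited a class of digraphs that no bounded number of adaptive homomorphism-count queries can decide. They asked how many queries are needed to decide an arbitrary class on inputs of size $n$, leaving a gap between $\log\log n$ and $2^{n^2}$. We show that for digraphs the answer is $n^{\Theta(1/\log\log n)}$, and that the lower bound holds for their own class. For every other signature containing a non-unary symbol, the answer lies between $\Omega(n)$ and $O(n^2)$.

## 1. Introduction

Signatures are finite and have positive arities. Structures are finite and nonempty, and their size is their number of elements. Logarithms are natural.

A *left query* to a hidden structure $A$ names a structure $F$ and receives the number $\hom(F,A)$ of homomorphisms from $F$ to $A$. Queries may depend on earlier answers. As in [3, 4], only the number of queries is counted.

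Let $Q_\tau(n)$ be the least worst-case number of queries that identifies an $n$-element $\tau$-structure up to isomorphism, given $n$. One query reveals the size, so **every** isomorphism-closed class can be decided with $1+Q_\tau(n)$ queries on inputs of size $n$.

### Previous results

Lovász [8] proved that the numbers $\hom(F,A)$ determine $A$. Chen, Flum, Liu and Xun [4] showed that three adaptive queries suffice for simple graphs.

Ten Cate, Kolaitis and Kristjánsson [3] (see also [7]) proved that no constant number suffices for digraphs. Their hard class is
$$\mathcal G=\{\text{digraphs whose shortest directed cycle has length a power of }4\}.$$
They extended this unboundedness result to every signature with a non-unary symbol, and observed that $2^{|\tau|}$ queries suffice for unary signatures.

The first open problem of [3] asks for the growth rate. The bounds stated there are that it is not $o(\log\log n)$ and is at most $2^{\sum_i n^{r_i}}$, where the $r_i$ are the arities. Another construction in [3] implicitly gives $\Omega(\log n/\log\log n)$. I know of no earlier superpolylogarithmic lower bound or subexponential upper bound.

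### New results

**Theorem 1 (digraphs).** Let $\tau$ consist of one binary symbol.

(a) Every algorithm deciding $\mathcal G$ makes at least $n^{(\log 2-o(1))/\log\log n}$ queries on some input of size $n$.

(b) $Q_\tau(n)\le n^{(\log 4+o(1))/\log\log n}$.

**Theorem 2 (other signatures).** Let $s$ be the sum of the arities in $\tau$.

(a) Suppose $\tau$ has a non-unary symbol and does not consist of one binary symbol. Then some class requires at least $\lfloor n/4\rfloor-1$ queries on some input of each size $n$.

(b) For every $\tau$, we have $Q_\tau(n)=O(sn^2)$.

The lower bounds hold even when $n$ is given. Together with the unary case, the theorems divide signatures into three regimes.

| Signature | $Q_\tau(n)$ |
|---|---|
| only unary symbols | $O(1)$, by [3] |
| a single binary symbol | $n^{\Theta(1/\log\log n)}$ |
| all others | between $\Omega(n)$ and $O(n^2)$ |

In both new rows, the upper bound is essentially the square of the lower bound. The exact constant in Theorem 1 and the exact exponent in Theorem 2 remain open.

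## 2. Preliminaries

Write $A\to B$ if a homomorphism exists, $\oplus$ for disjoint union, and $\times$ for direct product. We have $\hom(F\oplus F',A)=\hom(F,A)\hom(F',A)$.

For $|A|=|B|$, let $\operatorname{Iso}(A,B)$ be the structure whose elements are the bijections from $A$ to $B$. A tuple $(\phi_1,\dots,\phi_r)$ belongs to its relation $R$ if
$$(a_1,\dots,a_r)\in R^A\iff(\phi_1(a_1),\dots,\phi_r(a_r))\in R^B\qquad\text{for all }a_1,\dots,a_r.$$
The following lemma is essentially due to Lovász [9].

**Lemma 3.** For $|A|=|B|$ and any $F$, the following are equivalent:

1. $\hom(X,A)=\hom(X,B)$ for all $X\to F$;
2. $F\to\operatorname{Iso}(A,B)$.

When they hold we write $A\equiv_F B$. In that case $A\times F\cong B\times F$. If also $A\to F$ and $B\to F$, then $A\cong B$.

*Proof.* Assume (2) and let $X\to F$. There is a homomorphism $x\mapsto\phi_x$ from $X$ to $\operatorname{Iso}(A,B)$. Sending $h$ to $x\mapsto\phi_x(h(x))$ is a bijection between the homomorphisms $X\to A$ and $X\to B$.

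Assume (1). Colour $A\times F$ and $B\times F$ by their projections to $F$. If $X$ is coloured by a homomorphism to $F$, it has $\hom(X,A)$ colour-preserving homomorphisms to $A\times F$, and equally many to $B\times F$. Sort these maps by their kernels. Each resulting quotient of $X$ is again coloured, so induction on $|X|$ shows that the numbers of injective colour-preserving homomorphisms also agree.

Thus each product has an injective colour-preserving homomorphism to the other. By finiteness these are isomorphisms. Writing one as $(a,v)\mapsto(\phi_v(a),v)$ gives (2).

Finally, suppose $A\to F$ and $B\to F$. Every $X$ either maps to $F$ or maps to neither $A$ nor $B$. So all counts agree, and $A\cong B$ by [8]. ∎

Fix the input size $n$. The *probe* $F$ answers "no" if $F\not\to A$. Otherwise it is *positive* and returns the $\equiv_F$-class of $A$. The next proof uses the packing idea of [4].

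**Lemma 4.** One left query simulates one probe.

*Proof.* There are finitely many $n$-element structures up to isomorphism. Choose $X_1=F,X_2,\dots,X_t$, all mapping to $F$, whose counts separate their $\equiv_F$-classes. Query the disjoint union of $m_i\ge1$ copies of each $X_i$. The answer is $\prod_i\hom(X_i,A)^{m_i}$, which is zero exactly when $F\not\to A$.

Two inequivalent structures give the same nonzero answer only if
$$\sum_i m_i\log\frac{\hom(X_i,A)}{\hom(X_i,B)}=0.$$
Choose $(m_i)$ outside these finitely many hyperplanes. ∎

**Digraphs.** Let $C_d$ and $P_d$ be the directed cycle and directed path with $d$ arcs; $C_1$ is a loop. Walks may traverse arcs in either direction. The *net length* of a walk is its number of forward steps minus its number of backward steps. Homomorphisms preserve net length.

For a connected digraph $K$, the net lengths of the closed walks at a vertex form a group $\gamma(K)\mathbb Z$, with $\gamma(K)\ge0$ independent of the vertex. Propagating the image of one vertex along walks gives the formula used in [3]:
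$$\hom(K,C_d)=\begin{cases}d&\text{if }d\mid\gamma(K),\\0&\text{otherwise.}\end{cases}\tag{1}$$
If $\gamma(K)>0$, then $K$ maps onto $C_{\gamma(K)}$, so $\gamma(K)\le|K|$. If all components of $A$ have $\gamma=0$, then $A\to P_h$, where $h<|A|$ is the largest net length of a walk in $A$.

## 3. Lower bounds

Both proofs use one observation. Suppose $A_0$ lies in a class, $t$ other structures of the same size lie outside it, and every query distinguishes $A_0$ from at most one of them. Then an algorithm deciding the class makes at least $t$ queries on $A_0$. Otherwise one of the other structures would produce the same run.

### Proof of Theorem 1(a)

Let $L$ be the product of the first $k$ primes, where $k$ is largest subject to $(2^k+1)L\le n$. By the prime number theorem, $k=(1+o(1))\log n/\log\log n$. We may assume $k\ge4$.

For every divisor $d$ of $L/42$, one of $d,3d,7d$ lies in an interval $(4^j/2,4^j)$. Indeed, if $d$ does not, then $d=x4^i$ with $1\le x<2$. We take $3d$ if $x<4/3$, and $7d$ otherwise.

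This gives $2^{k-3}$ distinct odd divisors of $L$, lying in at most $\log n$ such intervals. Hence there are $g=4^j$, with $4\le g\le L$, and a set $M$ of odd divisors of $L$ such that
$$M\subseteq(g/2,g),\qquad |M|\ge\frac{2^{k-3}}{\log n}=n^{(\log2-o(1))/\log\log n}.$$

Let $D$ be the set of divisors of $L$ that are proper multiples of a member of $M$. All members of $D$ exceed $g$. Let $A_0$ consist of one copy of $C_g$, of $L/d$ copies of $C_d$ for each $d\in D$, and of enough isolated vertices to reach size $n$. Then $A_0\in\mathcal G$.

For $m\in M$, use the Möbius function $\mu$ to define
$$\nu_m(d)=\begin{cases}L\,\mu(d/m)&\text{if }m\mid d\mid L,\\0&\text{otherwise.}\end{cases}$$
For every integer $N\ge0$,
$$\sum_{d\mid N}\nu_m(d)=\begin{cases}L&\text{if }\gcd(N,L)=m,\\0&\text{otherwise.}\end{cases}\tag{2}$$

Obtain $A_m$ from $A_0$ by changing the number of copies of each $C_d$ by $\nu_m(d)/d$. The resulting multiplicities are nonnegative integers. Equation (2) with $N=0$ shows that $|A_m|=n$. The shortest directed cycle of $A_m$ has length $m$, so $A_m\notin\mathcal G$.

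Consider a query $F$. If no component $K$ of $F$ has $\gcd(\gamma(K),L)\in M$, then (1) and (2) show that $A_0$ and all the $A_m$ give the same answer.

Otherwise some component $K$ has $\gcd(\gamma(K),L)=m\in M$. Then $\gamma(K)$ is odd, so $K$ has an arc and $g\nmid\gamma(K)$. No $d\in D\cup(M\setminus\{m\})$ divides $\gamma(K)$: such a $d$ would divide $m$, whereas $d\ne m$ and $d>m/2$. Hence the answer is zero on $A_0$ and on every $A_{m'}$ with $m'\ne m$.

By the observation, at least $|M|$ queries are needed. ∎

### Proof of Theorem 2(a)

First let $\tau=\{E,P\}$, with $E$ binary and $P$ unary. Call the elements of $P$ *marked*. Assume $n\ge4$ and put $m=\lfloor n/2\rfloor$. Take two copies of $C_m$, together with an isolated vertex if $n$ is odd. In $A_0$, mark one vertex on each cycle. In $A_d$, for $1\le d<m/2$, mark vertices $0$ and $d$ of the first cycle.

A connected query with no marks has the same count in all these structures. A connected query with marks has count zero in all of them unless its underlying digraph maps to $C_m$. If it does, that map is unique up to rotation. Let $I\subseteq\mathbb Z_m$ be the image of the marks.

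- If $|I|=1$, the count is $2$ in every structure.
- If $|I|\ge2$, the count is zero in $A_0$. It is nonzero in $A_d$ only if $I$ is a translate of $\{0,d\}$, which holds for at most one $d$.

An arbitrary query with a component of the last kind has count zero on $A_0$ and on all but at most one $A_d$. Any other query has the same count on all the structures. So recognising $A_0$ takes at least $\lceil m/2\rceil-1\ge\lfloor n/4\rfloor-1$ queries. The required class consists of the copies of the structures $A_0$, for all $n$.

Now consider a general $\tau$. If it has a symbol $R$ of arity at least three, interpret $R(x_1,\dots,x_r)$ as $E(x_1,x_2)\wedge P(x_3)$. Otherwise, interpret one binary symbol as $E$ and another symbol as $P(x_1)$. Interpret all remaining symbols as full relations.

Substituting these definitions turns each $\tau$-query into an $\{E,P\}$-query with the same answer. Both $E$ and $P$ are recoverable as projections, so non-isomorphism is preserved. The same bound follows. ∎

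## 4. The upper bound for digraphs

We reduce the identification of an arbitrary digraph to a problem about divisibility.

### 4.1 Universal probes

The following lemma is classical; compare [5]. We give the "mountain climbing" proof.

**Lemma 5.** Let $N\ge1$. If $A$ and $B$ both have a walk of net length $N$, so does $A\times B$. The same holds for closed walks.

*Proof.* Describe two walks by height functions $u$ and $v$, which change by $+1$ on forward steps and by $-1$ on backward steps. Form a graph on the pairs $(i,j)$ with $u(i)=v(j)$, joining $(i,j)$ to $(i',j')$ when $|i-i'|=|j-j'|=1$. A path in this graph gives a walk in $A\times B$ whose net length is the change in height.

Suppose both walks go from height $0$ to height $t>0$ and lie strictly between these heights at interior positions. The initial and final pairs have degree one. Every other pair has degree $xy+(2-x)(2-y)$, where $x$ and $y$ count the higher neighbours of its two positions. This is even, so the initial and final pairs lie in the same component. Applying this to shortest walks of net length $N$ proves the first claim.

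For closed walks with $a$ and $b$ steps, repeat each walk indefinitely in both directions. Then $u(i+a)=u(i)+N$ and $v(j+b)=v(j)+N$. Let $i^*,j^*$ be the last positions at height $0$, and let $i_t,j_t$ be the first positions at height $t$.

For all large $t$, the preceding argument connects $(i^*,j^*)$ to $(i_t,j_t)$. Hence $(i_t,j_t)$ is connected to $(i_{t+N},j_{t+N})=(i_t+a,j_t+b)$. This gives a closed walk of net length $N$. ∎

Let $Z_N$ be the product of all digraphs on $\{1,\dots,n\}$ that have a closed walk of net length $N$. Define $Y_N$ in the same way using arbitrary walks. By Lemma 5, an $n$-vertex digraph $A$ satisfies $Z_N\to A$ exactly when it has a closed walk of net length $N$. The analogous statement holds for $Y_N$.

We use a theorem of Carvalho, Egri, Jackson and Niven [2]:

> If the arc relation of a finite digraph is preserved by a ternary operation $m$ satisfying $m(x,y,y)=m(y,y,x)=x$, then the digraph retracts onto a directed path or onto a disjoint union of directed cycles.

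**Lemma 6.** For $n$-vertex digraphs, $A\equiv_{Z_N}B$ implies $A\equiv_{C_N}B$, and $A\equiv_{Y_N}B$ implies $A\equiv_{P_N}B$.

*Proof.* The operation $(\phi,\chi,\psi)\mapsto\phi\chi^{-1}\psi$ preserves the arcs of $T=\operatorname{Iso}(A,B)$. So $T$ has a retract as above.

If $Z_N\to T$, the retract has a closed walk of net length $N$. It therefore contains a cycle $C_d$ with $d\mid N$, and $C_N\to T$.

If $Y_N\to T$, the retract contains a directed cycle or is a path with at least $N$ arcs. In either case $P_N\to T$. ∎

For $1\le d\le n$ and $N\ge1$, define
$$w_A(d)=d\cdot\#\{\text{components }K\text{ of }A:\gamma(K)=d\},\qquad f_A(N)=\sum_{d\mid N,\ d\le n}w_A(d).$$
The probe $Z_N$ is positive exactly when $f_A(N)>0$.

The number $f_A(N)$ also counts the components of $A\times C_N$ that have a closed walk of net length $N$. To see this, fix a vertex $x$ in a component $K$ of $A$. Every component of $K\times C_N$ contains a vertex $(x,i)$. Two such vertices are connected exactly when their second coordinates differ by a multiple of $\gamma(K)$ modulo $N$. If $\gamma(K)\mid N$, there are thus $\gamma(K)$ components, each with the required walk. Otherwise no component has such a walk.

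Since $C_{N'}\to C_N$ whenever $N\mid N'$, Lemmas 3 and 6 give
$$A\equiv_{Z_N}B\quad\Longrightarrow\quad f_A(N')=f_B(N')\ \text{ for every positive multiple }N'\text{ of }N.\tag{3}$$

### 4.2 Two arithmetic lemmas

Let $\Lambda=\operatorname{lcm}(1,\dots,n)$, and let $v_p$ be the $p$-adic valuation. For $1\le u\le n$, define a divisor $N_u$ of $\Lambda$ by
$$v_p(N_u)=\begin{cases}v_p(u)-1&\text{if }p\mid u,\\v_p(\Lambda)&\text{otherwise.}\end{cases}$$

**Lemma 7.** The values $f_A(N_u)$, for $1\le u\le n$, determine $w_A$.

*Proof.* Fix $m\le n$. For a set $I$ of prime divisors of $m$, put $u_I=\prod_{p\in I}p^{v_p(m)}$. An integer $d\le n$ divides $N_{u_I}$ exactly when $v_p(d)<v_p(m)$ for all $p\in I$. Inclusion–exclusion gives
$$\sum_I(-1)^{|I|}f_A(N_{u_I})=\sum_{d\le n,\ m\mid d}w_A(d).$$
These sums determine $w_A(m)$ by downward induction on $m$. ∎

**Lemma 8.** There is a set $\mathcal N$ of at most $n^{(\log4+o(1))/\log\log n}$ positive integers such that, whenever $d,u\le n$ and $d\mid N_u$, some $N\in\mathcal N$ satisfies $d\mid N\mid N_u$.

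*Proof.* As in Wigert's bound for the divisor function, we treat small and large primes separately. Let $n$ be large and put $y=\log n/(\log\log n)^3$. Choose a random divisor $N$ of $\Lambda$ with independent valuations:

- For $p\le y$, let $v_p(N)$ be uniform on $\{0,\dots,v_p(\Lambda)\}$.
- For $p>y$, let $v_p(N)=\min(G_p,v_p(\Lambda))$, where $\Pr[G_p=i]=2^{-i-1}$ for $i\ge0$.

Fix $d,u$ with $d\mid N_u$. We need $v_p(d)\le v_p(N)\le v_p(N_u)$ for every $p$.

For $p\le y$, this has probability at least $1/(1+\log_2n)$. For $p>y$, it suffices that $G_p\ge v_p(d)$ when $p\nmid u$, and that $G_p=v_p(d)$ when $p\mid u$. In either case the probability is at least $2^{-v_p(du)}$.

Since $du\le n^2$, we have $\sum_{p>y}v_p(du)\le2\log n/\log y$. The success probability is therefore at least
$$q=(1+\log_2n)^{-y}\,4^{-\log n/\log y}=n^{-(\log4+o(1))/\log\log n}.$$
Take $\lceil3\log n/q\rceil$ independent samples. The probability that they miss some pair $(d,u)$ is at most $n^2\cdot n^{-3}<1$. ∎

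### 4.3 Proof of Theorem 1(b)

First probe $Z_N$ for all $N\in\mathcal N$. We claim that the answers determine $w_A$.

Suppose $B$ gives the same answers, and fix $u\le n$. If $f_A(N_u)>0$, choose $d\mid N_u$ with $w_A(d)>0$, and then $N\in\mathcal N$ with $d\mid N\mid N_u$. The probe $Z_N$ is positive, so (3) gives $f_A(N_u)=f_B(N_u)$. The same argument applies if $f_B(N_u)>0$, and otherwise both values are zero. Lemma 7 proves the claim.

**Case $w_A\ne0$.** Probe $\bigoplus_{w_A(d)>0}Z_d$. This probe is positive. By Lemma 6, any $B$ consistent with all the answers satisfies $A\equiv_C B$, where $C=\bigoplus_{w_A(d)>0}C_d$. By (1), every component of $A$ or $B$ maps to $C$, including those with $\gamma=0$. Lemma 3 gives $A\cong B$.

**Case $w_A=0$.** Find the largest net length $h$ of a walk in $A$ by binary search with the probes $Y_1,\dots,Y_{n-1}$. If $h=0$, then $A$ has no arcs. Otherwise probe $Y_h$. Any consistent $B$ satisfies $A\equiv_{P_h}B$, and both structures map to $P_h$. Again $A\cong B$.

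We used $|\mathcal N|+O(\log n)$ probes, and Lemma 4 completes the proof. ∎

## 5. A quadratic upper bound for every signature

We prove Theorem 2(b), assuming $n\ge2$; for $n=1$, one query per symbol suffices. The algorithm combines partition refinement, in the spirit of Angluin [1], with the greedy halving method of exact learning [6].

It maintains a set $S$ of pairwise non-isomorphic candidates, which contains the input and only shrinks. Initially, for each symbol $R$, probe the structure consisting of one $R$-fact with distinct entries. The surviving candidates all have the same nonempty relation symbols. By Lemma 3, each relation is now known up to applying a permutation of the domain in each coordinate. Hence
$$|S|\le(n!)^s.\tag{4}$$

### 5.1 Stable candidate sets

Call $S$ *stable* if every probe either has the same positive answer throughout $S$, or is positive on at most half of $S$.

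**Lemma 9.** One probe suffices either to shrink $S$ to at most two thirds of its size, or to make it stable.

*Proof.* If some probe has all answer classes of size at most $2|S|/3$, use it. Otherwise every probe $F$ has an answer class $S_F$ of size greater than $2|S|/3$. Call $F$ *popular* if this answer is positive. A single element without facts is popular.

If $F$ and $F'$ are popular, then $F\oplus F'$ is positive on more than a third of $S$. It is therefore popular, and $S_{F\oplus F'}\subseteq S_F\cap S_{F'}$. So if $C$ is popular with $|S_C|$ least, then $S_C\subseteq S_F$ for every popular $F$.

Probe $C$. If the input is outside $S_C$, fewer than $|S|/3$ candidates remain. Otherwise the new set is $S_C$. Popular probes are constant and positive on it, and all other probes are positive on fewer than $|S|/3<|S_C|/2$ of its members. ∎

A *formula* is built from relational atoms and equalities using conjunction and the counting quantifiers $\exists^{\ge d}$, for $d\ge1$. The empty conjunction is allowed. Each formula $\alpha$ has a specified tuple of free variables, and $\alpha[A]$ is its set of satisfying tuples.

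Its *canonical structure* $F_\alpha$ is obtained by renaming bound variables apart, taking all variables as elements, identifying equated variables, and taking the relational atoms as facts.

If $\alpha[A]\ne\emptyset$, then $F_\alpha\to A$. Moreover, let $v\mapsto\phi_v$ be a homomorphism $F_\alpha\to\operatorname{Iso}(A,B)$. By induction on subformulas, applying $\phi_v$ to the value of each variable $v$ preserves truth in both directions. Therefore **the probe $F_\alpha$ determines $|\alpha[A]|$**.

Call $\alpha$ *common* if $\alpha[A]\ne\emptyset$ for all $A\in S$. A common formula stays common as $S$ shrinks. For stable $S$ we obtain:

**(S1)** If $\alpha$ is common and $F_\beta=F_\alpha$, then $|\beta[A]|$ is constant on $S$.

**(S2)** A formula that is not common is nonempty in at most half of $S$.

### 5.2 A refinement step

We need the same argument for elements and for pairs, so we state it once. A *frame* is a family of sets $X_\omega$ of equal size, on which formulas of a fixed arity define subsets $\alpha[\omega]$. We require that conjunction acts as intersection, and that $|\alpha[\omega]|$ is independent of $\omega$ whenever $\alpha$ is common.

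Given a finite set $\mathcal B$ of formulas, the *type* $\operatorname{tp}(z)$ of $z\in X_\omega$ is the set of members of $\mathcal B$ that $z$ satisfies. We identify a subset of $\mathcal B$ with its conjunction. Call $\mathcal B$ *safe* if every realised type is common.

If $\mathcal B$ is safe, each $q\subseteq\mathcal B$ is either common or empty in every $X_\omega$. By inclusion–exclusion, the number of elements of each type is then independent of $\omega$.

An element $z\in\rho[\omega]$ is *explained* for $\rho$ if its type $q$ satisfies $q[\omega']\subseteq\rho[\omega']$ for all $\omega'$. Call $\rho$ *resolved* if all elements of all the sets $\rho[\omega]$ are explained. A resolved formula defines a union of type classes, using the same types for every $\omega$.

Finally, put
$$e_\omega(\mathcal B)=\#\{(z,z')\in X_\omega^2:\operatorname{tp}(z)\subseteq\operatorname{tp}(z')\}.$$
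Adding a formula to $\mathcal B$ can only remove pairs from this set.

**Lemma 10.** Suppose $\mathcal B$ is safe in a frame and some common formula is unresolved. Then there are a formula $\sigma$ and a list of $t\le|X_\omega|$ non-common formulas with the following property. For every $\omega$ on which all listed formulas are empty:

1. every $(\mathcal B\cup\{\sigma\})$-type realised in $X_\omega$ is common;
2. $e_\omega(\mathcal B\cup\{\sigma\})\le e_\omega(\mathcal B)-\max(t,1)$.

*Proof.* Let $\rho$ be common and unresolved. Choose a maximal $q\subseteq\mathcal B$ such that $\sigma=\rho\wedge q$ is common and unresolved. List the non-common formulas $\rho\wedge q'$, where $q'\supseteq q$ ranges over the realised types. Fix $\omega$ on which they are all empty.

If an element of $\sigma[\omega]$ has old type $q'$, then $q'\supseteq q$ and $\rho\wedge q'$ is not listed. That formula is therefore common, and it is equivalent to the element's new type. All other elements keep their types. This proves (1).

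Both $|\sigma[\omega]|$ and the number of elements explained for $\sigma$ are independent of $\omega$. So there is an unexplained $z\in\sigma[\omega]$. If its old type is $q'$, then $\rho\wedge q'$ is common, and $z$ is unexplained for this formula too. Maximality gives $q'=q$.

Adding $\sigma$ thus removes the pair $(z,z')$ for every $z'\in q[\omega]\setminus\sigma[\omega]$. Each of the $t$ listed types supplies such a $z'$.

There is also at least one such $z'$ when $t=0$. Since $z$ is unexplained, $\sigma[\omega']\subsetneq q[\omega']$ for some $\omega'$. Both formulas are common, so their sizes are constant, and the inclusion is strict for $\omega$ as well. ∎

### 5.3 Refinement is always possible

When $S$ is stable, the sets $X_A=A$ for $A\in S$, with the unary formulas, form a frame by (S1). The algorithm maintains a safe set $\mathcal U$ of unary formulas, initially empty. For a realised type $p$, let the *block* $E_p^A$ be the set of elements of $A$ of type exactly $p$.

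The *row family* of $p$ is indexed by the pairs $(A,a)$ with $A\in S$ and $a\in E_p^A$. It uses binary formulas, with
$$X_{(A,a)}=E_p^A,\qquad \rho[(A,a)]=\{b\in E_p^A:A\models\rho(a,b)\}.$$
For each $p$, the algorithm maintains a set $\mathcal B_p$ that contains $x=y$ and is safe in this family. Initially there is one block, with $\mathcal B_p=\{x=y\}$. When a block splits, its parts inherit $\mathcal B_p$.

Safety makes sense whether or not a family is a frame. It is preserved when $S$ shrinks, and when parts of a block inherit $\mathcal B_p$.

**Lemma 11.** Suppose $S$ is stable and every common unary formula is resolved. Then every row family is a frame. If $|S|\ge2$, some common binary formula is unresolved in some row family.

*Proof.* Each block has a constant positive size on $S$. Every common unary formula defines a fixed union of blocks.

Let $\rho(x,y)$ be common, let $p'$ be a realised unary type, and put $\rho'=\rho(x,y)\wedge p'(y)$. Both $\exists x\,\rho$ and $p'$ define fixed unions of blocks. So $\rho'$ is either common or empty throughout $S$. By (S1), the same is true of each formula $\exists^{\ge d}y\,\rho'$. Each of these therefore defines a fixed, possibly empty, union of blocks.

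It follows that, for $a\in E_p^A$, the number of $b\in p'[A]$ with $\rho(a,b)$ is independent of $(A,a)$. Now $p'[A]$ is the disjoint union of the blocks $E_{p''}^A$ with $p''\supseteq p'$. Downward induction on $p'$ gives the same independence for the number of such $b$ in $E_{p'}^A$. Taking $p'=p$ proves the first claim.

Suppose $|S|\ge2$. Some $B\in S$ fails to map to some member of $S$. Otherwise, for distinct $A,B\in S$, stability would give $A\equiv_{A\oplus B}B$, contradicting Lemma 3.

Start with the elements of $B$ as isolated points, and add a copy of each fact of $B$ on fresh, distinct elements. By the initial probes, this structure maps to every member of $S$. Identify the fresh elements with their originals one at a time. The process ends with $B$. So at some step a structure $K$ maps to every candidate, but after identifying two of its elements $u,v$ it fails to map to some $A'\in S$.

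Let $\rho(x,y)$ say that some homomorphism from $K$ sends $(u,v)$ to $(x,y)$. This formula is common. It holds at a pair $(b,b)$ of $B$, say with $b\in E_p^B$, and at no pair $(a,a)$ of $A'$.

Suppose $\rho$ were resolved in the row family of $p$. The type of $b$ in $X_{(B,b)}$ contains $x=y$ and would imply $\rho$ throughout that family. By safety, this type is also realised in $X_{(A',a)}$ for any $a\in E_p^{A'}$. The element realising it must be $a$. Hence $A'\models\rho(a,a)$, a contradiction. ∎

### 5.4 Proof of Theorem 2(b)

Repeat the following round, stopping as soon as $|S|=1$.

1. Apply Lemma 9. If the resulting set is not stable, end the round.
2. Apply Lemma 10 to the unary frame if possible, and otherwise to a row frame supplied by Lemma 11. Test the listed formulas for emptiness in the input, using one probe each and discarding inconsistent candidates. Always test next a formula that is nonempty in the most remaining candidates. End the round at the first nonempty answer.
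3. If all listed formulas are empty, add $\sigma$ to the relevant set $\mathcal U$ or $\mathcal B_p$.

Lemma 10(1) shows that safety is maintained.

**Rounds ending in step 1 or 2.** A round ending in step 1 uses one probe and shrinks $S$ by a factor of at least $3/2$.

Suppose the $j$-th test in step 2 is the first nonempty one. By the greedy order, each earlier test removed at least as many candidates as now survive. Together with (S2), this shows that $S$ shrinks by a factor of at least $\max(j,2)$. The round uses $j+1$ probes, and $j\le n$.

These rounds therefore use $O(n/\log n)$ probes per unit decrease of $\log|S|$. By (4), their total cost is $O(sn^2)$.

**Rounds reaching step 3.** For the actual input $A$, put
$$n_p=|E_p^A|,\qquad r_p=\sum_{a\in E_p^A}e_{(A,a)}(\mathcal B_p),\qquad \Phi=e_A(\mathcal U)+\sum_p\Big(n_p^2+\frac{r_p}{n_p}\Big),$$
where $p$ ranges over the types realised in $A$. Since $r_p\le n_p^3$, we have $0\le\Phi\le3n^2$.

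Refining a row family lowers $r_p$ by at least $n_p\max(t,1)$, by Lemma 10(2). Refining the unary frame lowers $e_A(\mathcal U)$ by at least $\max(t,1)$.

In the latter case, the sum over blocks does not increase. Indeed, suppose a block with parameters $(m,r)$ splits into blocks with parameters $(m_i,r_i)$. Then $\sum_i r_i\le r$ and $r_i\le m_i^3$, so
$$\sum_i\frac{r_i}{m_i}-\frac rm\le\sum_i r_i\frac{m-m_i}{m_im}\le\sum_i m_i(m-m_i)=m^2-\sum_i m_i^2.$$

Thus every round reaching step 3 lowers $\Phi$ by at least $\max(t,1)$, and it uses $t+1\le2\max(t,1)$ probes. Other rounds leave $\Phi$ unchanged. The rounds reaching step 3 therefore cost at most $6n^2$ probes in total.

The algorithm identifies the input with $O(sn^2)$ probes. By Lemma 4, each probe costs one left query. ∎

## References

1. D. Angluin. Learning regular sets from queries and counterexamples. *Information and Computation* 75 (1987).
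2. C. Carvalho, L. Egri, M. Jackson and T. Niven. On Maltsev digraphs. *Electronic Journal of Combinatorics* 22(1) (2015), P1.47.
3. B. ten Cate, P. G. Kolaitis and A. Á. Kristjánsson. Adaptive query algorithms for relational structures based on homomorphism counts. *MFCS 2025*, LIPIcs 345, article 34. arXiv:2504.16567.
4. Y. Chen, J. Flum, M. Liu and Z. Xun. On algorithms based on finitely many homomorphism counts. *MFCS 2022*. arXiv:2111.13269.
5. R. Häggkvist, P. Hell, D. J. Miller and V. Neumann Lara. On multiplicative graphs and the product conjecture. *Combinatorica* 8 (1988).
6. T. Hegedűs. Generalized teaching dimensions and the query complexity of learning. *COLT 1995*.
7. A. Á. Kristjánsson. *Expressive Power of Homomorphism Query Algorithms*. MSc thesis, University of Amsterdam, MoL-2025-04, 2025.
8. L. Lovász. Operations with structures. *Acta Mathematica Academiae Scientiarum Hungaricae* 18 (1967), 321–328.
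9. L. Lovász. On the cancellation law among finite relational structures. *Periodica Mathematica Hungarica* 1 (1971), 145–156.
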